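# Schur log-concavity of the flag Eulerian quasisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin proved two symmetric function versions of the Chung–Graham–Knuth identity for colored permutations. They say that two sequences built from the flag Eulerian quasisymmetric functions are palindromic. He also proved that the flag Eulerian quasisymmetric functions form unimodal sequences. We prove that, for every number of colors, all these sequences are strongly log-concave in the Schur order. We also prove that their $q$-analogues are strongly log-concave coefficientwise in $q$. Special cases are Mongelli's log-concavity conjecture for type $B$ derangements and the Lin–Wang–Zeng conjecture that the $q$-binomial-Eulerian polynomials are $q$-log-concave.

## 1. Introduction

### 1.1. Setting

Fix $l\ge1$. Let $h_n$ be the complete homogeneous symmetric function, $H(z)=\sum_n h_nz^n$, and $[m]_t=1+t+\dots+t^{m-1}$. Lin's flag Eulerian quasisymmetric functions $Q_{n,k,j}$ [L], built on work of Shareshian–Wachs [SW1] and Hyatt [Hy], are determined by

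$$\sum_{n,k,j\ge0}Q_{n,k,j}\,t^kr^jz^n=\frac{(1-t)H(rz)}{H(t^lz)-tH(z)}. \tag{1}$$

Let $\mathrm{ps}$ be the specialization $x_i\mapsto q^{i-1}$, so that $\mathrm{ps}(h_n)=1/(q;q)_n$. For $X$ homogeneous of degree $n$, write $X(q)=(q;q)_n\,\mathrm{ps}(X)$. By [L],

$$Q_{n,k,j}(q)=\sum_\pi q^{\operatorname{maj}\pi-\operatorname{exc}\pi}.$$

The sum is over the colored permutations $\pi\in C_l\wr\mathfrak S_n$ with $j$ fixed points and flag excedance number $k$. Here fixed points and excedances have color $0$, and the flag excedance number is $l\cdot\operatorname{exc}\pi$ plus the sum of the colors.

Put $Q_{n,k}=\sum_jQ_{n,k,j}$ and

$$D_n(t)=\sum_kQ_{n,k,0}t^k,\qquad Q_n(t)=\sum_kQ_{n,k}t^k,$$

$$\widetilde Q_n(t)=\sum_k\widetilde Q_{n,k}t^k=h_n+t\sum_{i=0}^{n-1}h_iQ_{n-i}(t),\qquad U_{n,k,j}=\sum_{i\ge0}h_iQ_{n-i,k,j}.$$

Terms with indices out of range are zero. Formula (1) gives

$$Q_{n,k,j}=h_jQ_{n-j,k,0},\qquad U_{n,k,j}=h_jQ_{n-j,k}. \tag{2}$$

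### 1.2. Previous results

The main theorems of Lin [L, Theorems 1 and 2] generalize the identity of [CGK]. They state that for $a,b\ge1$,

$$U_{n,a,j}=U_{n,b,j}\ \text{ if } a+b+1=l(n-j),\qquad \widetilde Q_{n,a}=\widetilde Q_{n,b}\ \text{ if } a+b=ln. \tag{3}$$

The strongest further results I know on the shape of these sequences are the following.

* **All $l$.** Lin [L] proved that $(Q_{n,k,j})_k$ and $(Q_{n,k})_k$ are unimodal in the $h$-basis, and that the integer sequence $(Q_{n,k}(1))_k$ is log-concave. Mongelli [M, Conjecture 8.1] had conjectured that for $l=2$ the derangement sequence $(Q_{n,k,0}(1))_k$ is unimodal and log-concave. Lin's theorem gives the unimodality. Athanasiadis [A] and Shin–Zeng [SZ] refined it at $q=1$ by $\gamma$-positive and related expansions.
* **$l=1$, coefficientwise.** The polynomials $D_n$, $Q_n$ and $\widetilde Q_n$ are Schur $\gamma$-positive, by Gessel and Shareshian–Wachs; see [SW2]. This implies unimodality but not log-concavity. Lin, Wang and Zeng [LWZ, Conjecture 5.1] conjectured that $(\widetilde Q_{n,k}(q))_k$ is $q$-log-concave.
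* **$l=1$, numerically.** Haglund and Zhang [HZ] proved that the binomial Eulerian polynomials are real-rooted. Brändén and Vecchi [BV] proved real-rootedness for nonnegative real specializations of these families. This gives log-concavity of numbers, but no coefficientwise inequality.

For $l\ge2$ real-rootedness fails. Mongelli observed this for derangements with $l=2$ and $n=5$.

### 1.3. New results

We count $0$ as Schur-positive.

**Theorem 1.** Let $l,n\ge1$ and $0\le j\le n$. Let $(X_k)_{k\in\mathbb Z}$ be any of the sequences

$$(U_{n,k,j})_k,\qquad(\widetilde Q_{n,k})_k,\qquad(Q_{n,k,j})_k,\qquad(Q_{n,k})_k.$$

Then for all $a\le b$:

1. $X_aX_b-X_{a-1}X_{b+1}$ is Schur-positive;
2. $X_a(q)X_b(q)-X_{a-1}(q)X_{b+1}(q)\in\mathbb N[q]$.

Part 2 needs its own argument. Specializing part 1 gives it only after multiplication by the Gaussian coefficient $\binom{2n}{n}_q$.

**Corollary 2.**

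(a) For all $l,n,j$, the flag excedance enumerator of the elements of $C_l\wr\mathfrak S_n$ with $j$ fixed points is log-concave. The case $l=2$, $j=0$ is Mongelli's log-concavity conjecture.

(b) The $q$-binomial-Eulerian polynomials are strongly $q$-log-concave. In particular, Conjecture 5.1 of [LWZ] holds.

Part (a) is Theorem 1(2) at $q=1$. Part (b) is Theorem 1(2) for $\widetilde Q_{n,k}$ with $l=1$.

We also obtain inequalities between the different families.

**Theorem 3.** Let $l,n\geq 1$, let $X_k=Q_{n,k}$, and let $(Y_k)$ be $(Q_{n,k,0})_k$ or $(\widetilde Q_{n,k})_k$. For $a\le b$, both

$$X_aY_b-X_bY_a\qquad\text{and}\qquad X_bY_a-X_{a-1}Y_{b+1}$$

are Schur-positive. The same expressions in $X_k(q)$ and $Y_k(q)$ lie in $\mathbb N[q]$.

Section 2 expands the three polynomials in ribbon Schur functions. Section 3 decomposes every product of two ribbons into a common family of positive pieces. Sections 4 and 5 show that the coefficient of each piece satisfies the required inequalities.

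The one deep input is the Schur-positivity of Temperley–Lieb immanants. The idea of using it for log-concavity is due to Lam, Postnikov and Pylyavskyy [LPP].

## 2. A ribbon expansion

A word $\sigma\in\{0,1\}^{n-1}$ has support $S=\{i:\sigma_i=1\}$. Let $(k_1,\dots,k_m)$ be the composition of $n$ with partial sums $S$, and put $h_\sigma=h_{k_1}\cdots h_{k_m}$. The ribbon Schur function of $\sigma$ is

$$r_\sigma=\det(h_{b-a})_{a\in\{0\}\cup S,\ b\in S\cup\{n\}}=\sum_{\tau\le\sigma}(-1)^{|\sigma|-|\tau|}h_\tau. \tag{4}$$

Here $\le$ is componentwise and $|\sigma|=|S|$. For concatenated words, (4) gives the usual product rule

$$r_{\rho0\pi}+r_{\rho1\pi}=r_\rho\, r_\pi. \tag{5}$$

Let

$$\langle m\rangle_t=\frac{t^{m/2}-t^{-m/2}}{t^{1/2}-t^{-1/2}}=t^{-(m-1)/2}[m]_t.$$

For $\varepsilon,\delta\in\{0,1\}$ define

$$F_n^{\varepsilon\delta}(t)=\sum_{\sigma\in\{0,1\}^{n-1}}r_\sigma\prod_{i=1}^n\langle l+1-\sigma_{i-1}-\sigma_i\rangle_t,\qquad\text{where }\sigma_0=\varepsilon,\ \sigma_n=\delta. \tag{6}$$

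**Proposition 4.** For $n\ge1$,

$$D_n=t^{ln/2}F_n^{11},\qquad Q_n=t^{(ln-1)/2}F_n^{01}=t^{(ln-1)/2}F_n^{10},\qquad\widetilde Q_n=t^{ln/2}F_n^{00}.$$

For $l=1$ these are the $\gamma$-expansions in [SW2]. Since (6) is invariant under $t\mapsto1/t$, the proposition also recovers (3).

*Proof.* Let $W_m=(\langle m+1-x-y\rangle_t)_{x,y\in\{0,1\}}$, $E_0=\operatorname{diag}(1,-1)$ and $E_1=\operatorname{diag}(0,1)$. Insert (4) into (6). The term $h_\tau$ is then multiplied by the $(\varepsilon,\delta)$ entry of $W_lE_{\tau_1}W_l\cdots E_{\tau_{n-1}}W_l$.

The identity $\langle a+1\rangle\langle b+1\rangle-\langle a\rangle\langle b\rangle=\langle a+b+1\rangle$ gives $W_aE_0W_b=W_{a+b}$. Hence

$$F_n^{\varepsilon\delta}=\sum_{(k_1,\dots,k_m)}h_{k_1}\cdots h_{k_m}\,\bigl(W_{lk_1}E_1W_{lk_2}\cdots E_1W_{lk_m}\bigr)_{\varepsilon\delta},$$

summed over the compositions of $n$. Put $G_c=t^{c/2}\sum_{k\ge1}[lk+1-c]_t\,h_kz^k$. Then

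$$\sum_{n\ge1}t^{ln/2}F_n^{\varepsilon\delta}z^n=G_{\varepsilon+\delta}+\frac{G_{\varepsilon+1}G_{\delta+1}}{1-G_2}. \tag{7}$$

Write $H=H(z)$ and $H^*=H(t^lz)$. We have

$$1+G_0=\frac{H-tH^*}{1-t},\qquad G_1=t^{1/2}\,\frac{H-H^*}{1-t},\qquad1-G_2=\frac{H^*-tH}{1-t}.$$

For $\varepsilon+\delta=2,1,0$, the right side of (7) therefore equals, respectively,

$$\frac{1-t}{H^*-tH}-1,\qquad t^{1/2}\,\frac{H-H^*}{H^*-tH},\qquad\frac{(1-t)HH^*}{H^*-tH}-1.$$

By (1), the first is $\sum_{n\ge1}D_nz^n$ and the second is $t^{1/2}\sum_{n\ge1}Q_nz^n$. The third is $H\cdot\bigl(1+t\sum_{n\ge1}Q_nz^n\bigr)-1=\sum_{n\ge1}\widetilde Q_nz^n$. ∎

## 3. Products of two ribbons

Fix $n\geq 1$. Call a symmetric function $f$ of degree $2n$ *doubly positive* if it is Schur-positive and $(q;q)_n^2\,\mathrm{ps}(f)\in\mathbb N[q]$.

Let $\sigma,\sigma'\in\{0,1\}^{n-1}$. Their *profile* is the word $\omega\in\{0,1,*\}^{n-1}$ with $\omega_i=\sigma_i$ if $\sigma_i=\sigma_i'$, and $\omega_i=*$ otherwise. A position $i$ with $\omega_i=*$ is a *star*. A *gap* is a pair $(a,b)$ of stars, $a<b$, with no star between them. The gap is *alternating* if $\sigma_a\ne\sigma_b$.

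The profile and the set $Z$ of alternating gaps determine the unordered pair $\{\sigma,\sigma'\}$, and every set of gaps occurs. So we may define $\Phi(\omega,Z)=r_\sigma r_{\sigma'}$. For a set $L$ of gaps put

$$I(\omega,L)=\sum_{Z\subseteq L}(-1)^{|L\setminus Z|}\Phi(\omega,Z).$$

By Möbius inversion, these are the unique functions satisfying

$$\Phi(\omega,Z)=\sum_{L\subseteq Z}I(\omega,L)\qquad\text{for all }Z. \tag{8}$$

We first show that every $I(\omega,L)$ is doubly positive.

### 3.1. Schur-positivity

Take nonnegative integers $a_1\le\dots\le a_N$ and $b_1\le\dots\le b_N$, with repetitions allowed. Place points with these labels on the left and right sides of a rectangle, respectively, from bottom to top. A *diagram* is a noncrossing perfect matching of the $2N$ points. Its edges are called *strands*.

Color the points red and blue, with equally many red points on the two sides. A diagram is *compatible* with the coloring if every strand within one side has ends of different colors, and every strand between the two sides has ends of the same color.

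**Fact** (Haiman [Ha], Rhoades–Skandera [RS1, RS2]; see [LPP, §2]). There are Schur-positive functions $\mathrm{Imm}_\tau$, indexed by the diagrams $\tau$, such that for every such coloring

$$\det(h_{b-a})_{a,b\text{ red}}\cdot\det(h_{b-a})_{a,b\text{ blue}}=\sum_{\tau\text{ compatible}}\mathrm{Imm}_\tau. \tag{9}$$

In each determinant the rows are left points and the columns are right points.

**Lemma 5.** Every $I(\omega,L)$ is Schur-positive.

*Proof.* Let $\sigma,\sigma'$ have profile $\omega$ and supports $S,S'$. Use the multiset $\{0,0\}\uplus S\uplus S'$ on the left and $S\uplus S'\uplus\{n,n\}$ on the right. These multisets depend only on $\omega$. Two points on the same side with the same label are *twins*.

Let $\tau$ be a diagram with $\mathrm{Imm}_\tau\ne0$. We obtain colorings compatible with $\tau$ by coloring each strand independently in either of its two allowed ways. These colorings have equally many red points on both sides, since $\tau$ has equally many left–left and right–right strands. By (9) and positivity, the red determinant is nonzero for each of them. This restricts $\tau$ in three steps.

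*Step 1: $\tau$ joins each pair of twins.* Otherwise we could color two twins red. The red determinant would then have two equal rows or columns.

*Step 2: each gap is crossed by zero or two strands.* Let the stars be $u_1<\dots<u_k$, and fix $p<k$. Call a point *low* if its label is at most $u_p$. Suppose $m$ strands cross the gap $(u_p,u_{p+1})$, meaning that they have exactly one low end. Choose a compatible coloring in which the low end of each such strand is red if it is on the right, and blue if it is on the left.

Let $e_{\rm red}$ be the number of red low points on the left minus the number on the right, and define $e_{\rm blue}$ similarly. Then $e_{\rm red}+e_{\rm blue}=2$. A strand with two low ends contributes $0$ to $e_{\rm red}-e_{\rm blue}$, and a crossing strand contributes $-1$. Thus $e_{\rm red}=1-m/2$, so $m$ is even.

If $m>2$, the red matrix has more low columns than low rows. Its low columns vanish outside the low rows, so its determinant is zero. Hence $m\in\{0,2\}$. Let $L(\tau)$ be the set of gaps with $m=2$.

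*Step 3: compatibility depends only on $L(\tau)$.* Delete the twins, and identify the two points labelled $u_p$ to a single vertex $p$. The strands now form disjoint cycles on $\{1,\dots,k\}$, with loops allowed.

Consider a cycle with least vertex $p$ and greatest vertex $p'$. It crosses every gap between them at least twice, so by Step 2 no other strand crosses these gaps. A vertex between $p$ and $p'$ that is not on the cycle must therefore carry a loop. That loop is a strand across the rectangle which separates $u_p$ from $u_{p'}$, and this is impossible. So the vertex sets of the cycles are exactly the maximal intervals connected by gaps of $L(\tau)$.

Now color $\{0\}\cup S$ on the left and $S\cup\{n\}$ on the right red, and color the rest blue. Twins get different colors, and both points labelled $u_p$ get the color determined by $\sigma_{u_p}$.

Since $\tau$ is noncrossing, a strand within one side joins vertices of opposite parity, and a strand between the sides joins vertices of equal parity. Hence $\tau$ is compatible with this coloring if and only if $p+\sigma_{u_p}\bmod2$ is constant on each cycle. This says that every gap of $L(\tau)$ is alternating.

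Comparing (9) with (8) gives $I(\omega,L)=\sum\mathrm{Imm}_\tau$, summed over the diagrams with $\mathrm{Imm}_\tau\neq0$ and $L(\tau)=L$. ∎

### 3.2. Positivity in $q$

**Lemma 6.** We have $(q;q)_n^2\,\mathrm{ps}\,I(\omega,L)\in\mathbb N[q]$.

*Proof.* By (4), $r_\sigma(q)$ is the inversion enumerator of the permutations whose descent set is the support of $\sigma$; see [St, §2.2]. Encode a permutation $\pi$ by

$$e_i=\#\{j>i:\pi_j<\pi_i\}\in\{0,\dots,n-i\}.$$

The $e_i$ range independently, their sum is $\operatorname{inv}\pi$, and $\pi_i>\pi_{i+1}$ if and only if $e_i>e_{i+1}$. Put $y_i=e_i+i/(n+1)$. The word $y$ has the same descents as $\pi$, and letters in different positions are never equal.

Thus $r_\sigma(q)r_{\sigma'}(q)$ is a weighted count of pairs of words $(y,y')$. Group these pairs by the sequence $J$ of intervals

$$J_i=[\min(y_i,y'_i),\ \max(y_i,y_i')].$$

The weight is a power of $q$ that depends only on $J$.

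Fix $J$. A *choice* specifies, for each $i$, whether $y$ takes the low end or the high end of $J_i$. The word $y'$ takes the other end. We regard the two ends as distinct even if $J_i$ is a point. This counts all pairs belonging to $J$ equally often.

Say that *switch $i$ is on* if $y$ takes the low end of one of $J_i,J_{i+1}$ and the high end of the other. A choice consists of a first end and $n-1$ independent switches. There are four types of position $i\le n-1$.

* **Disjoint:** $J_i\cap J_{i+1}=\emptyset$. Then $i$ is not a star, and $\omega_i$ does not depend on the choice.
* **Inward:** $J_{i+1}\subset J_i$. Then $i$ is a star, and the descending word is the one at the high end of $J_i$.
* **Outward:** $J_i\subset J_{i+1}$. Then $i$ is a star, and the descending word is the one at the low end of $J_{i+1}$.
* **Overlapping:** all remaining cases. If the switch is off, then $i$ is not a star and $\omega_i$ is determined by $J$. If it is on, then $i$ is a star, and the descending word goes from the high end of $J_i$ to the low end of $J_{i+1}$.

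Fix a profile $\omega$ that occurs for $J$. It prescribes the switches at the overlapping positions and leaves the others free.

Changing a free switch $i$ exchanges the two words after position $i$. This changes the alternating status of at most one gap $(a,b)$. For the first three types, that gap is the one with $a<i<b$, with $a=i$, or with $b=i$, respectively.

Let $L_J$ be the set of gaps affected by no free switch, and take $(a,b)\in L_J$. Then $a$ is outward or overlapping, $b$ is inward or overlapping, and all positions in between are overlapping with the switch off. The word that descends at $a$ is therefore at the low ends of $J_{a+1},\dots,J_b$. So the other word descends at $b$, and the gap is alternating.

All other gaps can be changed independently of one another. Also, changing the first end exchanges $\sigma$ and $\sigma'$. Hence the number of choices giving a prescribed pair $(\sigma,\sigma')$, with profile $\omega$ and alternating set $Z$, is a constant if $L_J\subseteq Z$ and is zero otherwise.

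Summing over $J$, we obtain

$$(q;q)_n^2\,\mathrm{ps}\,\Phi(\omega,Z)=\sum_{L\subseteq Z}p_L(q),$$

where the polynomials $p_L$ have nonnegative coefficients and do not depend on $Z$. By (8), $p_L=(q;q)_n^2\,\mathrm{ps}\,I(\omega,L)$. This polynomial has integer coefficients by the definition of $I$. ∎

### 3.3. Relations between different profiles

**Lemma 7.** Suppose $L$ contains the gaps $g=(a,i)$ and $g'=(i,b)$ of $\omega$. For $e\in\{0,1\}$, let $\omega^e$ be obtained by replacing the star at $i$ by $e$. Let $L'$ be obtained from $L$ by replacing $g,g'$ by $g''=(a,b)$. Then

$$I(\omega,L)=I(\omega^0,L')+I(\omega^1,L').$$

*Proof.* Fix $Z\subseteq L\setminus\{g,g'\}$. Take words $\rho x\pi$ and $\rho'x'\pi'$ with profile $\omega$ and alternating set $Z$, where $x,x'$ are the letters in position $i$. By (5),

$$\sum_{x,x'\in\{0,1\}}r_{\rho x\pi}\,r_{\rho'x'\pi'}=r_\rho r_\pi r_{\rho'}r_{\pi'}.$$

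The right side does not change when $\pi$ and $\pi'$ are exchanged. Writing out the four terms before and after this exchange gives

$$\Phi(\omega,Z\cup\{g,g'\})-\Phi(\omega,Z\cup\{g\})-\Phi(\omega,Z\cup\{g'\})+\Phi(\omega,Z)=\sum_{e=0}^1\bigl(\Phi(\omega^e,Z\cup\{g''\})-\Phi(\omega^e,Z)\bigr).$$

Multiply by $(-1)^{|L|-|Z|}$ and sum over $Z$. ∎

A *scheme* is a pair $B=(\omega,L)$ in which no two gaps of $L$ share a star. Write $I_B=I(\omega,L)$. Equivalently, a scheme is a concatenation, of total length $n-1$, of *pieces*

$$0,\qquad1,\qquad*,\qquad[\,*\,\eta_1\cdots\eta_m\,*\,]\quad(m\ge0,\ \eta_k\in\{0,1\}).$$

Pieces of the last kind, called *blocks*, correspond to the gaps in $L$.

For a pair $(\sigma,\sigma')$, call $\sigma_i\sigma_i'\in\{00,11,10,01\}$ its *state* at $i$. The states $10$ and $01$ are *mixed*. The pair *fits* the scheme $B$ if the following conditions hold.

* At a piece $e\in\{0,1\}$, the state is $ee$.
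* At a piece $*$, and at both ends of a block, the state is mixed.
* At an inner position of a block with letter $\eta$, the state is $\eta\eta$ or is mixed.
* Within each block, the mixed states alternate between $10$ and $01$.

**Proposition 8.** Every $I_B$ is doubly positive, and

$$r_\sigma r_{\sigma'}=\sum_{B:\ (\sigma,\sigma')\text{ fits }B}I_B.$$

*Proof.* Positivity is given by Lemmas 5 and 6.

In (8), apply Lemma 7 to each star that lies in two gaps of $L$. The resulting terms are indexed by a set $L$ of alternating gaps, together with a letter $0$ or $1$ for each such star. Turn each maximal chain of gaps in $L$ into a block. This is a bijection from the indices to the schemes that $(\sigma,\sigma')$ fits: from such a scheme, one recovers $L$ as the set of gaps of $(\sigma,\sigma')$ lying within blocks. ∎

## 4. Concentrated polynomials

We work in $\mathbb Z[s^{\pm1/2},t^{\pm1/2}]$. Write $f=\sum f_{ij}s^it^j$ and $\bar f(s,t)=f(t,s)$.

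A *line* is a set of exponents of the form $\{(i+k,j-k):k\in\mathbb Z\}$. Call $f$ *concentrated* if

$$f_{ij}\ge f_{i'j'}\quad\text{whenever }(i,j),(i',j')\text{ lie on one line and }|i-j|\le|i'-j'|. \tag{10}$$

Let $\mathcal E$ be the set of concentrated polynomials supported on $i-j\in\mathbb Z$. Let $\mathcal O$ be the set of those supported on $i-j\in\frac12+\mathbb Z$. Both sets are closed under addition and under $f\mapsto\bar f$.

Every concentrated polynomial is a sum of polynomials of the form $\sum s^it^j$, where $(i,j)$ runs over the points of one line with $|i-j|$ at most some bound. Hence $\mathcal E$ is the $\mathbb N$-span of the polynomials

$$\chi_{ij}=s^it^j+s^{i-1}t^{j+1}+\dots+s^jt^i\qquad(i-j\in\mathbb N),$$

and $\mathcal O=s^{1/2}\mathcal E+t^{1/2}\mathcal E$.

By the Clebsch–Gordan rule, a product of two $\chi$'s is a sum of $\chi$'s. Since also $s+t$ and $(st)^{1/2}$ lie in $\mathcal E$, we get

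$$\mathcal E\mathcal E\subseteq\mathcal E,\qquad\mathcal E\mathcal O\subseteq\mathcal O,\qquad dd'+\bar d\,\bar d'\in\mathcal E\quad\text{for }d,d'\in\mathcal O. \tag{11}$$

**Lemma 9.** Let $f$ be supported on $i-j\in\mathbb Z$, and let $\mu\in\mathcal E$. Suppose that

(i) $\min(f_{ij},f_{ji})\ge\max(f_{i+1,j-1},f_{j-1,i+1})$ for $i\ge j$;

(ii) $|f_{ij}-f_{ji}|\le\mu_{i-1/2,\,j+1/2}-\mu_{i+1/2,\,j-1/2}$ for $i>j$.

Then $fd+\mu\bar d\in\mathcal O$ and $\bar fd+\mu\bar d\in\mathcal O$ for all $d\in\mathcal O$.

*Proof.* The hypotheses are invariant under $f\mapsto\bar f$. By (11) and conjugation, it suffices to treat $fd+\mu\bar d$ with $d=s^{1/2}$. We have

$$s^{1/2}f+t^{1/2}\mu=s^{1/2}P+t^{1/2}P',\qquad P=\frac{sf-t\bar f}{s-t},\qquad P'=\mu+(st)^{1/2}\,\frac{\bar f-f}{s-t}.$$

Both $P$ and $P'$ are symmetric Laurent polynomials. For such a polynomial, the coefficient of $\chi_{ij}$ equals the coefficient of $s^{i+1}t^j$ in its product with $s-t$.

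So the coefficient of $\chi_{ij}$ in $P$ is $f_{ij}-f_{j-1,i+1}$, which is nonnegative by (i). For $i>j$, the coefficient of $\chi_{i-1/2,\,j+1/2}$ in $P'$ is

$$\mu_{i-1/2,\,j+1/2}-\mu_{i+1/2,\,j-1/2}+f_{ji}-f_{ij},$$

which is nonnegative by (ii). Thus $P,P'\in\mathcal E$. ∎

Define

$$K_0=\langle l+1\rangle_s\langle l+1\rangle_t,\qquad C=\langle l\rangle_s\langle l\rangle_t,\qquad K_1=\langle l-1\rangle_s\langle l-1\rangle_t,$$

$$w_0=\langle l\rangle_s\langle l+1\rangle_t,\qquad w_1=\langle l-1\rangle_s\langle l\rangle_t,\qquad\lambda=\langle l-1\rangle_s\langle l+1\rangle_t.$$

Note that $w_e\bar w_e=K_eC$ for $e\in\{0,1\}$.

**Lemma 10.** Let $d\in\mathcal O$ and $e\in\{0,1\}$. Then:

(a) $K_0,K_1,C\in\mathcal E$ and $w_0,w_1\in\mathcal O$;

(b) $\lambda d+C\bar d\in\mathcal O$;

(c) $\bar w_ew_{1-e}\,d+K_eC\,\bar d\in\mathcal O$.

*Proof.* Put $N(i,j)=\max(|i|,|j|)=\frac12(|i+j|+|i-j|)$.

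(a) The coefficients of $\langle m\rangle_s\langle m\rangle_t$ form the indicator function of $N\le(m-1)/2$ on a coset of $\mathbb Z^2$. Those of $\langle m\rangle_s\langle m+1\rangle_t$ form the indicator function of $N\le m/2$ on a coset. Both satisfy (10).

(b) We apply Lemma 9 with $f=\lambda$ and $\mu=C$. Only $i,j\in l/2+\mathbb Z$ need checking. There $\lambda_{ij}\in\{0,1\}$, with $\lambda_{ij}=1$ if $N\le l/2-1$ and $\lambda_{ij}=0$ if $N\ge l/2+1$.

For $i\ge j$ we have $N(i+1,j-1)=N(i,j)+1$, so (i) holds. The left side of (ii) is at most $1$, and it vanishes unless $N(i,j)=l/2$. In that case the two points on the right side have $N=(l-1)/2$ and $N=(l+1)/2$, so the right side is $1$.

(c) The polynomial $\bar w_ew_{1-e}$ is $f$ or $\bar f$, where

$$f=w_0\bar w_1=\langle l\rangle_s^2\,\bigl(\langle l\rangle_t^2-1\bigr).$$

We apply Lemma 9 with this $f$ and $\mu=K_eC$. For $i\in\mathbb Z$ let $a_i=\max(l-|i|,0)$, the coefficient of $t^i$ in $\langle l\rangle_t^2$. Then $f_{ij}=a_ia_j$ for $j\ne0$, and $f_{i0}=(l-1)a_i$.

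Let $i\ge j$. The right side of (i) is at most $a_{i+1}a_{j-1}$. Since $C^2\in\mathcal E$, we have $a_ia_j\ge a_{i+1}a_{j-1}$. This proves (i) except for the entries with second index $0$. For those,

$$f_{i0}=a_ia_{-1}\ge a_{i+1}a_{-1}\quad(i\ge0),\qquad f_{j0}=a_1a_j\ge a_1a_{j-1}\quad(j\le0).$$

So (i) holds.

The left side of (ii) vanishes unless $(i,j)=(p,0)$ or $(0,-p)$ with $1\le p\le l-1$. In that case it equals $l-p$. Put $m=l-e$. For $x,y\in\frac12+\mathbb Z$ we have $\mu_{xy}=b_xb_y$, where $b_x=\max(m+\frac12-|x|,0)$ is the coefficient of $t^x$ in $\langle m\rangle_t\langle m+1\rangle_t$. In both cases the right side of (ii) is

$$b_{1/2}\,(b_{p-1/2}-b_{p+1/2})=m\ge l-p.\qquad∎$$

## 5. The coefficient of a scheme

Fix $\varepsilon,\delta,\delta'\in\{0,1\}$. Regard a pair $(\sigma,\sigma')$ as a path of states that starts at $\varepsilon\varepsilon$ in position $0$ and ends at $\delta\delta'$ in position $n$. Give a step from $xx'$ to $yy'$ the weight

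$$\langle l+1-x-y\rangle_s\,\langle l+1-x'-y'\rangle_t.$$

With the states ordered $00,11,10,01$, these weights form the symmetric matrix

$$M=\begin{pmatrix}K_0&C&w_0&\bar w_0\\ C&K_1&w_1&\bar w_1\\ w_0&w_1&\lambda&C\\ \bar w_0&\bar w_1&C&\bar\lambda\end{pmatrix}.$$

The weight of a path is the product of its step weights. Let $P_B$ be the total weight of the paths that fit the scheme $B$. By (6) and Proposition 8,

$$F_n^{\varepsilon\delta}(s)\,F_n^{\varepsilon\delta'}(t)=\sum_BI_B\,P_B(s,t). \tag{12}$$

**Proposition 11.** Every $P_B$ is concentrated.

*Proof.* Call a vector indexed by the four states *good* if it has the form $(x_0,x_1,d,\bar d)$ with $x_0,x_1\in\mathcal E$ and $d\in\mathcal O$.

The matrix $M$ preserves good vectors. Indeed, the $ee$ entry of the image is

$$K_ex_e+Cx_{1-e}+(w_ed+\bar w_e\bar d),$$

which lies in $\mathcal E$ by (11) and Lemma 10(a). The $10$ entry is

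$$w_0x_0+w_1x_1+(\lambda d+C\bar d),$$

which lies in $\mathcal O$ by (11) and Lemma 10(a),(b). The $01$ entry is its conjugate.

Read $B$ from left to right. After each piece, record the total weights of the fitting partial paths according to their last state. We claim that this vector is always good. The proposition follows from the claim, because $P_B$ is an entry of $M$ applied to the last such vector.

The initial vector is good. A piece $0$, $1$ or $*$ acts by $M$, followed by setting the forbidden entries to zero. This preserves good vectors.

It remains to treat a block $[*\,\eta_1\cdots\eta_m\,*]$. Number its positions $0,\dots,m+1$. Among the fitting partial paths that end at position $k$ of the block, define:

* $c_k$, the total weight of those ending in the state $10$;
* $g_k$, for $1\le k\le m$, the total weight of those ending in the state $\eta_k\eta_k$ whose most recent mixed state is $10$.

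Exchanging $\sigma$ and $\sigma'$ shows that the corresponding weights for $01$ are $\bar c_k$ and $\bar g_k$. Since $M$ preserves good vectors, $c_0\in\mathcal O$. We must show that $c_{m+1}\in\mathcal O$.

Put $R_k=\bar w_{\eta_k}g_k$ for $1\le k\le m$, and $g_0=R_0=0$. If $m\ge1$, also put $\eta_0=\eta_1$. The mixed states alternate within the block, so

$$\bar c_{k+1}=Cc_k+R_k\qquad(0\le k\le m), \tag{13}$$

and for $0\le k<m$,

$$g_{k+1}=w_{\eta_{k+1}}c_k+\begin{cases}K_{\eta_k}\,g_k&\text{if }\eta_{k+1}=\eta_k,\\ C\,g_k&\text{if }\eta_{k+1}\ne\eta_k.\end{cases} \tag{14}$$

We prove by induction that all $c_k$ and $R_k$ lie in $\mathcal O$. Suppose this holds for all indices up to $k$. Then $c_{k+1}\in\mathcal O$ by (13). If $k<m$, put $e=\eta_{k+1}$. There are three cases for $R_{k+1}$.

*Case 1: $\eta_k=e$.* By (14) and $w_e\bar w_e=K_eC$,

$$R_{k+1}=K_eCc_k+K_eR_k\in\mathcal O.$$

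In the other two cases $\eta_k=1-e$, so $k\ge1$ and

$$R_{k+1}=K_eCc_k+\bar w_e\,Cg_k. \tag{15}$$

*Case 2: $\eta_k=\eta_{k-1}=1-e$.* By (14) and (13),

$$Cg_k=Cw_{1-e}c_{k-1}+CK_{1-e}g_{k-1}=w_{1-e}(Cc_{k-1}+R_{k-1})=w_{1-e}\bar c_k.$$

Thus $R_{k+1}=\bar w_ew_{1-e}\bar c_k+K_eCc_k$. This lies in $\mathcal O$ by Lemma 10(c) with $d=\bar c_k$.

*Case 3: $\eta_k=1-e$ and $\eta_{k-1}=e$.* Substitute $g_k=w_{1-e}c_{k-1}+Cg_{k-1}$ and $c_k=C\bar c_{k-1}+\bar R_{k-1}$ into (15). This gives

$$R_{k+1}=C\bigl(\bar w_ew_{1-e}c_{k-1}+K_eC\bar c_{k-1}\bigr)+C^2R_{k-1}+K_eC\bar R_{k-1}.$$

This lies in $\mathcal O$ by Lemma 10(c) and (11).

The induction is complete. Hence the vector $(0,0,c_{m+1},\bar c_{m+1})$ at the end of the block is good. ∎

### Proof of Theorems 1 and 3

Write $F^{\varepsilon\delta}_n[i]$ for the coefficient of $t^i$ in $F_n^{\varepsilon\delta}(t)$. By (12) and Propositions 8 and 11,

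$$F_n^{\varepsilon\delta}[x]\,F_n^{\varepsilon\delta'}[y]-F_n^{\varepsilon\delta}[x']\,F_n^{\varepsilon\delta'}[y']\quad\text{is doubly positive} \tag{16}$$

whenever $(x,y)$ and $(x',y')$ lie on one line and $|x-y|\le|x'-y'|$.

Take $\delta=\delta'$, $x\le y$ and $(x',y')=(x-1,y+1)$. By Proposition 4, this proves Theorem 1 for the coefficient sequences of $D_n$, $Q_n$ and $\widetilde Q_n$.

For $j<n$, the sequences $(Q_{n,k,j})_k$ and $(U_{n,k,j})_k$ reduce by (2) to these cases in degree $n-j$. The difference in part 1 is multiplied by $h_j^2$, and the difference in part 2 is multiplied by $\binom nj_q^2$. Both operations preserve positivity. For $j=n$ each sequence has only one nonzero term, and the theorem is trivial.

For Theorem 3, take $\delta=1-\varepsilon$ and $\delta'=\varepsilon$. By Proposition 4, the product $X_aY_b$ is the term of (16) with $x=a-(ln-1)/2$ and $y=b-ln/2$. So $x-y=a-b+\frac12$. The two assertions now follow from (16), because for $a\le b$,

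$$\left|a-b+\tfrac12\right|\le\left|b-a+\tfrac12\right|\le\left|(a-1)-(b+1)+\tfrac12\right|.\qquad∎$$

## 6. Two strengthenings that fail

**The $h$-basis.** Lin's unimodality theorem holds in the $h$-basis, but Theorem 1 does not, for any $l$.

For $l\ge2$ we have $Q_{3,1,0}=h_3$ and $Q_{3,2,0}=h_3+2h_2h_1$, while $Q_{3,3,0}$ contains $h_1^3$ with coefficient $1$. So $h_3h_1^3$ has coefficient $-1$ in $Q_{3,2,0}^2-Q_{3,1,0}Q_{3,3,0}$. For $l=1$, in the same way, $h_5h_2^2h_1$ has coefficient $-1$ in $Q_{5,1}^2-Q_{5,0}Q_{5,2}$.

**Larger minors.** Theorem 1 says that all $2\times2$ minors of the Toeplitz matrix $(X_{b-a})$ are Schur-positive. For $3\times3$ minors this fails in general. For $l=2$ we have $\widetilde Q_1=h_1(1+t+t^2)$, which has a $3\times3$ Toeplitz minor equal to $-h_1^3$.
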